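# Fractional Moments of Characteristic Polynomials of Non-Symmetric Random Matrices with General Entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find, up to a factor $1+o(1)$, every positive real moment of the absolute determinant of a real non-symmetric random matrix in the bulk. The matrix may have any bounded mean, a variance profile, a profile of correlations between transposed entries, and non-Gaussian entries such as random signs. The power of $N$ and the Barnes constant are always those of the real Ginibre ensemble. The other factors are explicit in the solution of the Dyson equation, and include two determinants of its stability operator. We also obtain joint moments at separated real points. As a special case we prove Kivimae's conjecture for the real elliptic ensemble and extend it to general entry distributions. The proof rests on an approximate solution of the heat equation on rectangular matrices, with an error uniform in the matrix.

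## 1. Introduction

The moments of a characteristic polynomial see the spectrum on all scales. Their exponential rate comes from the limiting density, the power of $N$ from logarithmic correlations, and the constant from the few eigenvalues nearest the point of evaluation. For real non-symmetric matrices they also enter the Kac–Rice formula, and so count the equilibria of random non-gradient systems [3, 11, 17].

Kivimae [16] computed the integer moments for the Gaussian real elliptic ensemble. He conjectured a formula for the fractional moments and suggested that the answer has some universality. Cipolloni and Landon [7] have since treated matrices with i.i.d. entries. In both works the Dyson equation reduces to a scalar equation. Our aim is one formula for all mean-field matrices with independent entry pairs, the elliptic-type matrices of [9], with an arbitrary bounded mean.

### 1.1 Result

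Let $W=(w_{ij})$ be a real $N\times N$ random matrix satisfying the following, for a fixed $c_0>0$.

* **(W1)** The vectors $\sqrt N(w_{ij},w_{ji})$, $i<j$, and the variables $\sqrt Nw_{ii}$ are independent and centered. Their moments of each order are uniformly bounded.
* **(W2)** Their covariance matrices are at least $c_0I$.

For $i\ne j$ put $s_{ij}=\mathbb Ew_{ij}^2$ and $\tau_{ij}=\mathbb Ew_{ij}w_{ji}$. On the diagonal choose any $s_{ii},\tau_{ii}=O(1/N)$ with $s_{ii}+\tau_{ii}=\mathbb Ew_{ii}^2$ and $s_{ii}-|\tau_{ii}|\ge c_0/N$. For example, one may take $\tau_{ii}=0$.

Write $\hat B=\begin{pmatrix}0&B\\B^t&0\end{pmatrix}$. For a $2N\times2N$ matrix $R$, let $\langle R\rangle=\frac1{2N}\operatorname{Tr}R$. Let $R_{[ij]}$ be the $2\times2$ block with rows $i,N+i$ and columns $j,N+j$. The *covariance map* $S$ is defined by $S[R]_{[ij]}=0$ for $i\ne j$ and
$$S[R]_{[ii]}=\sum_j\begin{pmatrix}s_{ij}R_{N+j,N+j}&\tau_{ij}R_{N+j,j}\\ \tau_{ij}R_{j,N+j}&s_{ji}R_{jj}\end{pmatrix}.$$
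For a real deterministic $A$ and $\eta>0$, the Dyson equation
$$M(\eta)^{-1}=\hat A-i\eta-S[M(\eta)],\qquad \operatorname{Im}M(\eta)>0,\tag{1.1}$$
has a unique solution. We will see that $\rho=\lim_{\eta\downarrow0}\operatorname{Im}\langle M(\eta)\rangle$ exists. It is $\pi$ times the density at zero of the deterministic approximation to the spectrum of $\hat A+\hat W$. We say that $A$ is *in the bulk* if $\|A\|\le1/c_0$ and $\rho\ge c_0$. In that case $M=M(0+)$ exists.

The stability operator is $L_{M,M'}[R]=R-MS[R]M'$. When $M'=M$ it preserves the spaces $\mathrm{Sym}$ and $\mathrm{Skew}$ of symmetric and antisymmetric matrices. Put
$$\mathcal F=-\tfrac12\log|\det M|+\tfrac14\operatorname{Tr}MS[M],$$
$$\mathcal D_+=\lim_{\eta\downarrow0}\frac{\det(L_{M(\eta),M(\eta)}|_{\mathrm{Sym}})}{2\rho\eta},\qquad \mathcal D_-=\det(L_{M,M}|_{\mathrm{Skew}}).$$

For a pair $e=\{i,j\}$ with $i\neq j$, let $W_e$ keep only the entries $w_{ij},w_{ji}$ of $W$. Let $\mathbb E^{\rm G}$ be expectation for Gaussian entries with the same covariance. With $h_r=\ell\operatorname{Tr}(M\hat W_e)^r$, the cumulant correction is
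$$\mathcal K=\sum_e(\mathbb E-\mathbb E^{\rm G})\Big[\frac{h_3}6-\frac{h_1h_2}8-\frac{h_4}8+\frac{h_2^2}{32}\Big].\tag{1.2}$$
Finally, with $\mathsf G$ the Barnes function, let
$$C(\ell)=\frac{(2\pi)^{\ell/2}\,\mathsf G(1/2)}{2^{\ell(\ell-1)/4}\,\mathsf G(\frac\ell2+1)\,\mathsf G(\frac\ell2+\frac12)}.$$

**Theorem 1.1.** *Assume (W1) and (W2), let $A$ be in the bulk, and fix $\ell>0$. Then $\mathcal D_\pm\asymp1$, $\mathcal K=O(1)$, and for some $c>0$,*
$$\mathbb E|\det(A+W)|^\ell=C(\ell)\Big(\frac N{\mathcal D_+}\Big)^{\ell(\ell-1)/4}\mathcal D_-^{-\ell(\ell+1)/4}\,e^{\ell\mathcal F+\mathcal K}\,\big(1+O(N^{-c})\big).$$
*If $W$ is Gaussian, this holds for every $\ell>-1$.*

The constants depend only on $\ell$, $c_0$ and the moment bounds. For discrete entries the determinant can vanish with positive probability, so negative $\ell$ must be excluded in general.

Next we give the joint moments. Objects attached to $A_\alpha$ carry the index $\alpha$.

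**Theorem 1.2.** *Assume (W1) and (W2). Fix $\ell_1,\dots,\ell_p>0$, and let $A_1,\dots,A_p$ be in the bulk, with $\|A_\alpha-A_\beta\|_F^2\ge c_0N$ for $\alpha\ne\beta$. Then $\mathcal D_{\alpha\beta}:=\det L_{M_\alpha,M_\beta}\asymp1$ for $\alpha\neq\beta$, and $\mathbb E\prod_\alpha|\det(A_\alpha+W)|^{\ell_\alpha}$ equals*
$$e^{\mathcal K}\prod_\alpha\Big[C(\ell_\alpha)\Big(\frac N{\mathcal D_{\alpha,+}}\Big)^{\frac{\ell_\alpha(\ell_\alpha-1)}4}\mathcal D_{\alpha,-}^{-\frac{\ell_\alpha(\ell_\alpha+1)}4}e^{\ell_\alpha\mathcal F_\alpha}\Big]\prod_{\alpha<\beta}\mathcal D_{\alpha\beta}^{-\frac{\ell_\alpha\ell_\beta}2}\,\big(1+O(N^{-c})\big).\tag{1.3}$$
*Here $\mathcal K$ is given by (1.2) with $h_r=\sum_\alpha\ell_\alpha\operatorname{Tr}(M_\alpha\hat W_e)^r$.*

The following two consequences are derived in Appendix A.

**Corollary 1.3.** *Let $\tau\in(-1,1)$. Assume (W1), that $\mathbb Ew_{ii}^2=(1+\tau)/N$, and that the pairs $\sqrt N(w_{ij},w_{ji})$ are copies of a vector $(x,y)$ with unit variances and $\mathbb Exy=\tau$. Fix $\ell_\alpha>0$ and distinct $\mu_\alpha\in(-1-\tau,1+\tau)$. Then, up to a factor $1+O(N^{-c})$,*
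$$\mathbb E\prod_\alpha|\det(W-\mu_\alpha)|^{\ell_\alpha}=e^{\kappa}\prod_\alpha\frac{C(\ell_\alpha)\,N^{\frac{\ell_\alpha(\ell_\alpha-1)}4}e^{\frac{N\ell_\alpha}2\left(\frac{\mu_\alpha^2}{1+\tau}-1\right)}}{(1+\tau)^{\frac{\ell_\alpha(\ell_\alpha-1)}4}(1-\tau)^{\frac{\ell_\alpha(\ell_\alpha+1)}4}}\prod_{\alpha<\beta}|\mu_\alpha-\mu_\beta|^{-\ell_\alpha\ell_\beta}.$$
*Here, with $b_\alpha=-\mu_\alpha/(1+\tau)$ and $Q_\alpha=(1-b_\alpha^2)(x^2+y^2)-2b_\alpha^2xy$,*
$$\kappa=(\mathbb E-\mathbb E^{\rm G})\Big[\tfrac1{16}\Big(\sum_\alpha\ell_\alpha Q_\alpha\Big)^2-\tfrac18\sum_\alpha\ell_\alpha Q_\alpha^2+\tfrac14\sum_\alpha\ell_\alpha x^2y^2\Big].$$
*For Gaussian $W$ and $p=1$ the formula holds for all $\ell>-1$.*

The last statement is Conjecture 1.2 of [16] in its full range. It also shows what the two constants there are: $1+\tau=\mathcal D_+$ and $1-\tau=\mathcal D_-$.

**Corollary 1.4.** *Assume (W1) and (W2), that all entries of $W$ are independent, and take $\tau_{ii}=0$.*

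*(a) If $W$ is Gaussian and $A$ is in the bulk, then $\mathbb E|\det(A+W)|=\sqrt2\,e^{\mathcal F}(1+O(N^{-c}))$.*

*(b) If $\Sigma=(s_{ij})$ is doubly stochastic and $\ell>0$, then, up to a factor $1+O(N^{-c})$,*
$$\mathbb E|\det W|^\ell=C(\ell)e^{-\frac{N\ell}2}\Big(\frac N{\det(I+\frac1N\mathbf 1\mathbf 1^t-\Sigma\Sigma^t)}\Big)^{\frac{\ell(\ell-1)}4}\exp\Big(\frac{\ell(\ell-2)}8\sum_{i\ne j}\kappa_4(w_{ij})\Big),$$
*where $\kappa_4$ is the fourth cumulant.*

Part (a) says that the prefactor of the determinant in the Kac–Rice formula is $\sqrt2$, whatever the mean and the variance profile.

### 1.2 Related Results

For the Gaussian elliptic ensemble, the first two moments were found by Fyodorov [11] and by Fyodorov and Tarnowski [12]. All integer moments, for $\tau\in[0,1)$, are in [16]. For the real Ginibre ensemble, even moments were studied in [1, 10, 20], and Serebryakov and Simm [20] conjectured the fractional formula. For the complex Ginibre ensemble, fractional moments are due to Webb and Wong [23]. Joint moments for normal matrices are due to Bourgade, Dubach, Hartung and Keles [5].

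The closest work is [7]. It proves the conjecture of [20] and finds joint fractional moments for i.i.d. matrices. At $\tau=0$, Corollary 1.3 agrees with its formula at real points. That paper also covers non-real points, mesoscopic separations and convergence to multiplicative chaos, none of which we treat. It does not cover correlated pairs, variance profiles or general means.

For inhomogeneous models, the results we know of are less precise or concern only $\ell=2$. Ben Arous, Bourgade and McKenna [2] find exponential growth rates for symmetric matrices. Costello and Vu [8] prove concentration of determinants with a variance profile. Han and Song [14] prove circular and elliptic laws for very general profiles. At $\ell=2$, Corollary 1.4(b) is McCullagh's approximation of the permanent [19].

### 1.3 Method

The local part of the problem is solved in Section 2. We average a power of the determinant over a Gaussian perturbation of a rectangular matrix with $k$ extra columns. The answer is explicit up to a factor $e^{O(1/k)}$, *uniformly in the matrix*. Its form is suggested by Laplace's method in duality formulas for even moments, such as those of [10]. We verify it for all real exponents with a sub- and a supersolution of the heat equation. A square matrix with $k$ very small singular values reduces to this case, and the $k$ discarded rows produce $C(\ell)$.

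What remains is a determinant regularized on an almost macroscopic scale. We compute it along a path on which the solution of the Dyson equation is constant.

As in [7], we add a small Gaussian component and later remove it. The removal uses moment matching [22] and an induction on scales in the manner of [18]. Local estimates come from the method of characteristics [21], used for two resolvents as in [6]. The uniform integrability needed for the removal comes from a Khintchine-type comparison of even moments.

Section 3 proves the theorems, assuming three results that are established in Sections 4–6.

## 2. Characteristic Polynomials and Gaussian Perturbations

Throughout, $a=\ell/2$ and $\gamma=\ell(\ell-1)/4=a^2-a/2$. The letters $Z,Z'$ denote independent matrices of standard Gaussians.

Let $Y$ be an $n\times(n+k)$ matrix with $k\ge1$. Let $\lambda_i$ be the $n+k$ eigenvalues of $Y^tY$, at least $k$ of which vanish. Put
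$$m_r=\sum_i(\lambda_i+q)^{-r},\qquad v_r=\sum_i\lambda_i(\lambda_i+q)^{-r}.$$
For $T>0$, let $q=q(T,Y)$ solve $m_1=1/T$. It is the maximizer in
$$\Theta=\max_{q>0}\{\log\det(Y^tY+q)-k\log T-q/T\}.$$
Set $x=q/T$ and $D=q^2m_2$. Then $k\le D\le x\le n+k$ and $k\le x^2/D\le n+k$. Define
$$U(T,Y)=e^{a(\Theta-k\log k+k)}\Big(\frac{x^2}{kD}\Big)^\gamma .$$

**Proposition 2.1.** *For each $a\in\mathbb R$ there is $k_0$ such that, for all $k\ge k_0$ and all $n,T,Y$,*
$$\mathbb E\det\big((Y+\sqrt TZ)(Y+\sqrt TZ)^t\big)^a=e^{O(1/k)}U(T,Y).$$
*The implied constant depends only on $a$.*

*Proof.* Let $f=\log\det(Y^tY+q)$. At fixed $q$, differentiation in $Y$ gives
$$\tfrac12\Delta f=m_1(qm_1-k)-v_2,\qquad|\nabla f|^2=4v_2,$$
$$\nabla f\cdot\nabla m_r=-4rv_{r+2},\qquad\nabla m_r\cdot\nabla m_s=4rs\,v_{r+s+2}.$$
Differentiating the first identity in $q$ gives
$$\tfrac12\Delta m_1=m_1^2-(2qm_1-k)m_2+2v_3,$$
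$$\tfrac12\Delta m_2=4m_1m_2-2qm_2^2-2(2qm_1-k)m_3+6v_4 .$$

Now substitute $q=q(T,Y)$, so that $\nabla q=\nabla m_1/m_2$ (with the gradient on the right taken at fixed $q$) and $\nabla\Theta=\nabla f$. Put $\mathcal E=v_3/(qm_2)$. Since $m_{r+1}\le m_r/q$ and $v_{r+1}\le v_r/q$,
$$|\nabla\log q|^2+|\nabla\log m_2|^2=O(\mathcal E/D),\qquad|\nabla\Theta\cdot\nabla\log q|+|\nabla\Theta\cdot\nabla\log m_2|=O(\mathcal E).\tag{2.1}$$

Let $\Lambda=\frac12\Delta-\partial_T$. Applying $\Lambda$ to $m_1=1/T$ gives $\Lambda q=k-2qm_1+O(q\mathcal E)$. In the chain rule for $\Lambda m_2$, the two terms containing $(2qm_1-k)m_3$ then cancel. Hence
$$\Lambda\log q=k/q-2m_1+O(\mathcal E),\qquad\Lambda\log m_2=4m_1-2qm_2+O(\mathcal E).$$
Also $\partial_T\Theta=m_1(qm_1-k)$, so
$$\Lambda\Theta=-v_2+2v_4/m_2=-v_2+O(\mathcal E).$$
As $x^2/D=1/(T^2m_2)$ and $v_2=m_1-qm_2$, we get $\Lambda\log(x^2/D)=-2v_2+O(\mathcal E)$. Therefore
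$$\Lambda U/U=(-a-2\gamma+2a^2)v_2+O(\mathcal E)=O(\mathcal E).$$

The same formulas give $\Lambda\log D=-2(D-k)/q+O(\mathcal E)$. Moreover $D-k\ge q^2v_3=qD\mathcal E$. Thus
$$\Lambda(1/D)\ge2\mathcal E-C\mathcal E/D.$$
By (2.1), if $b$ is large and then $k_0$ is large, the functions $U_\pm=Ue^{\pm b/D}$ satisfy $\pm\Lambda U_\pm\ge0$.

Let $B_r$ be a matrix Brownian motion. As $r\uparrow T$, the matrix $Y+B_r$ converges to a matrix of full rank, and $x,D\to k$. Hence
$$U_\pm(T-r,Y+B_r)\to e^{\pm b/k}\det\big((Y+B_T)(Y+B_T)^t\big)^a.$$
The process for $U_-$ is a positive supermartingale, so Fatou's lemma gives the upper bound. The process for $U_+$ is a local submartingale. Its square is at most a constant, depending on $n+k$, times the supermartingale for the exponent $2a$. It is therefore uniformly integrable, which gives the lower bound. ∎

Now let $Y$ be $N\times N$ and $\ell>-1$. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $Y^tY$, and put $X=Y+\sqrt TZ$. For $j\ge0$, with $Z'$ of size $N\times j$, define
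$$u_j=\mathbb E\det(XX^t+TZ'Z'^t)^a.$$
In particular $u_0=\mathbb E|\det X|^\ell$.

Let $\lambda^\circ$ be $\lambda$ with its first $k$ terms replaced by zero, and set
$$\Theta_j=\max_{q>0}\Big\{\sum_i\log(\lambda_i^\circ+q)+j\log\frac qT-\frac qT\Big\}.$$
With $q_j$ the maximizer, put $x_j=q_j/T$ and $D_j=j+\sum_iq_j^2(\lambda_i^\circ+q_j)^{-2}$. We use the classical asymptotics (see [20] or [16, Appendix A])
$$P_n:=\prod_{i=1}^n\mathbb E\chi_i^\ell=C(\ell)n^\gamma(n/e)^{an}(1+O(1/n)).\tag{2.2}$$

**Corollary 2.2.** *If $k_0\le k<N$ and $\sum_{i\le k}\lambda_i\le T/k$, then, uniformly in $j\ge0$,*
$$u_j=C(\ell)P_j^{-1}e^{a\Theta_j}(x_j^2/D_j)^\gamma\,(1+O(1/k)).$$

*Proof.* By orthogonal invariance we may take $Y$ diagonal. Given the other rows, the distance of row $i$ of $(X,\sqrt TZ')$ from their span is $\sqrt T$ times a noncentral $\chi_{j+1}$ variable. Its noncentrality parameter is at most $\lambda_i/T$.

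Such a variable is distributed as $\chi_{j+1+2\mathcal N}$, with $\mathcal N$ Poisson of mean at most $\lambda_i/2T$. So removing the mean of row $i\le k$ changes $u_j$ by a factor $1+O(\lambda_i/T)$.

Once these $k$ rows are centered, they contribute exactly $T^{ak}P_{j+k}/P_j$. Apply Proposition 2.1 to the remaining $(N-k)\times(N+j)$ matrix, whose $\Theta$ is $\Theta_j-k\log T$, and use (2.2). ∎

We also need a rough bound valid for every $Y$.

**Lemma 2.3.** *Let $\theta(q)=\log\det(Y^tY+q)-q/T$. For $0<q\le NT$ and $N$ large,*
$$u_0\le N^C(1+\|Y\|^2/q)^C\exp\big(a\theta(q)+2|a|NT|\theta'(q)|\big).$$

*Proof.* If $a\geq0$, then $u_0\le u_{k_0}$. Proposition 2.1 bounds this by $N^C\exp(a\sup_{q'\le2NT}\theta(q'))$, and $\theta$ is concave.

If $a<0$, centering the rows of the $k_0$ smallest singular values increases $u_0$. Proposition 2.1 then gives $u_0\le N^Ce^{a\Theta_0}$, with $k=k_0$ in the definition of $\lambda^\circ$. Finally $\Theta_0\ge\theta(q)-k_0\log(1+\|Y\|^2/q)$. ∎

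Comparing different values of $j$ shows that singular values far below $1/N$ do not matter.

**Lemma 2.4.** *In Corollary 2.2 let $\ell>0$ and let $k$ be large. Suppose that $H=N^2T\ge1$, that $x_0\ge cH$, and that $x_j\le C(j+H)$ for all $j$. Then for $\eta_0=N^{-1-\varepsilon}$,*
$$\mathbb E\det(XX^t+\eta_0^2)^a=u_0\big(1+O(N^{-\varepsilon\min(\ell,2)})\big).$$

*Proof.* We have $1\le x_j/x_0\le C(1+j)$, so $1\le D_j/D_0\le C(1+j)^2$. Also $\Theta_j\le\Theta_0+j\log x_j$ and $P_j\ge c^j(j!)^a$. Corollary 2.2 therefore gives $u_j\le(CH)^{aj}u_0$.

Let $e_j$ be the $j$th elementary symmetric function of the eigenvalues of $(XX^t)^{-1}$. We have
$$\det(XX^t+TZ'Z'^t)\ge T^j(\det X)^2\det\big(Z'^t(XX^t)^{-1}Z'\big).$$
In the eigenbasis of $XX^t$, the Cauchy–Binet formula writes the last factor as $e_j$ times a convex combination of squared $j\times j$ Gaussian determinants. The logarithm of each of these has mean at least $-Cj$. By Jensen's inequality, the $a$th power of the last factor has $Z'$-mean at least $(c^je_j)^a$. Hence
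$$\mathbb E\big[|\det X|^\ell e_j^a\big]\le(C/T)^{aj}u_j\le(CN^2)^{aj}u_0 .$$

Now $\det(XX^t+\eta_0^2)=(\det X)^2(1+\sum_{j\ge1}\eta_0^{2j}e_j)$. Sum over $j$, using subadditivity if $a\le1$ and Minkowski's inequality if $a>1$. ∎

## 3. Proof of Theorems 1.1 and 1.2

We treat all $p\ge1$ together. Fix a small absolute constant $\delta>0$ and put $\varepsilon=\delta/100$, chosen so that $1/\varepsilon$ is an integer. Set
$$\eta_0=N^{-1-\varepsilon},\qquad\eta_1=N^{-1+\varepsilon}.$$
In expressions $N^{C\delta}$ the constant $C$ is absolute. "With overwhelming probability" means outside an event of probability $O(N^{-\infty})$.

Let $J=\operatorname{diag}(I_N,-I_N)$. The covariance map of $Z/\sqrt N$ is
$$S^{\rm Gin}[R]=\langle R\rangle I-\langle JR\rangle J.$$
For $t\le c_0/2$ put $S_t=S-tS^{\rm Gin}$, and let $M_t(\eta)$ solve (1.1) with $S_t$. There is a probability measure $\nu_t$ on $[0,\infty)$ such that
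$$\rho_t(\eta):=\operatorname{Im}\langle M_t(\eta)\rangle=\eta\varphi_1(\eta^2),\qquad\text{where }\varphi_r(q)=\int(\lambda+q)^{-r}d\nu_t(\lambda).$$

For two solutions $M,M'$ with the same covariance map, put $\mathcal B[R]=L_{M,M'}^{-1}[MRM']$. A superscript $t$ on $\mathcal F$ or $\mathcal D$ means that $S$ is replaced by $S_t$, with $M$ unchanged. In $\mathcal D_+^t$ we take the determinant on $\mathrm{Sym}$ itself, with no limit or normalization.

We begin with the three results whose proofs are postponed.

**Lemma 3.1.** *Under the assumptions of Theorem 1.2, the numbers $\rho$, $\mathcal D_\pm$ and $\mathcal D_{\alpha\beta}$ are of order one. For all small enough $t>0$ the following hold.*

*(i) $M=M_t(t\rho)$. With $q_*=t^2\rho^2$ we have $q_*\le t$, $\varphi_1(q_*)=1/t$, and*
$$\mathcal F=\mathcal F^t-\tfrac12Nt\rho^2,\quad\mathcal D_+=t^2\varphi_2(q_*)\mathcal D_+^t,\quad\mathcal D_-=\mathcal D_-^t,\quad\mathcal D_{\alpha\beta}=\mathcal D_{\alpha\beta}^t(1+O(t)).$$

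*(ii) $\|M_t(\eta)\|\le C$ and $\rho_t(\eta)\ge c$ for $0<\eta\le3$.*

*(iii) Let $\alpha\ne\beta$ and $\eta,\eta'\in(0,3]$. The operator $\mathcal B$ built from $M_{\alpha,t}(\eta)$, $M_{\beta,t}(\eta')$ and $S_t$ satisfies $|\langle B'\mathcal B[B]\rangle|\le C$ for $B,B'\in\{I,J\}$.*

Call a random matrix *regular* if it satisfies (W1) and each rescaled pair or diagonal entry is the sum of a vector bounded by $CN^\delta$ and an independent centered Gaussian vector.

**Proposition 3.2.** *Let $W$ be regular, let $\ell_\alpha\in\mathbb R$, and let $cN^{-\delta}\le\eta_\alpha\le C$. Put $M_\alpha=M_\alpha(\eta_\alpha)$ and*
$$G_\alpha=(\hat A_\alpha+\hat W-i\eta_\alpha)^{-1},\qquad F=\prod_\alpha\det\big((A_\alpha+W)^t(A_\alpha+W)+\eta_\alpha^2\big)^{\ell_\alpha/2}.$$

*(a) Let $\|R\|_F\le1$, $\|R'\|\le1$ and $u\ge1$. Each of*
$$|\operatorname{Tr}R(G_\alpha-M_\alpha)|,\qquad|\operatorname{Tr}R(G_\alpha R'G_\beta-\mathcal B[R'])|$$
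*exceeds $uN^{-1/2+C\delta}$ with probability at most $e^{-u^2}$. Also $\mathbb EF^2\le e^{N^{C\delta}}(\mathbb EF)^2$.*

*(b) Let $\mathcal F_\alpha$, $\mathcal K$ and the unnormalized determinants $\mathcal D$ be computed from these $M_\alpha$. Up to an error $O(N^{-1/2+C\delta})$,*
$$\log\mathbb EF=\mathcal K+\sum_\alpha\Big[\ell_\alpha\mathcal F_\alpha-\tfrac{\ell_\alpha(\ell_\alpha-1)}4\log\mathcal D_{\alpha,+}-\tfrac{\ell_\alpha(\ell_\alpha+1)}4\log\mathcal D_{\alpha,-}\Big]-\sum_{\alpha<\beta}\tfrac{\ell_\alpha\ell_\beta}2\log\mathcal D_{\alpha\beta}.$$

For the rest of this section $t=N^{-\delta}$ and $T=t/N$. Let $W''$ be regular with covariance map $S_{2t}$, and put
$$W'=W''+\sqrt TZ,\qquad Y_\alpha=A_\alpha+W',\qquad X_\alpha^\vartheta=Y_\alpha+\sqrt TZ_\alpha.\tag{3.1}$$
Here the $Z_\alpha$ are standard Gaussian matrices independent of $W'$, and corresponding entries of distinct $Z_\alpha$ have correlation $\vartheta\in[0,1]$. The matrix $W'$ is regular with covariance map $S_t$.

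For a family $(X_\alpha)$, write $G_\alpha(\eta)=(\hat X_\alpha-i\eta)^{-1}$. Let $\Gamma(\eta)$ be the maximum of $1$ and the moduli of all entries of these resolvents. The Ward identity gives $|(G^2)_{ab}|\le\Gamma/\eta$, and hence
$$\Gamma(\eta/K)\le K\Gamma(\eta)\qquad(K\ge1).\tag{3.2}$$

**Lemma 3.3.** *(a) Let $k=\lfloor N^{1/10}\rfloor$. Outside an event of probability $e^{-N^{1/9}}$, the $k$ smallest eigenvalues of each $Y_\alpha^tY_\alpha$ have sum at most $T/k$.*

*(b) For the family $(X_\alpha^\vartheta)$, with overwhelming probability and uniformly in $\vartheta$,*
$$\sup_{\eta_1\le\eta\le1}\Gamma(\eta)\le C\log N,\qquad\big\langle|G_\alpha(\eta_1)||G_\beta(\eta_1)|\big\rangle\le C\log^2N\quad(\alpha\ne\beta).$$

We can now treat the case of independent Gaussian components.

**Proposition 3.4.** *For all $\ell_\alpha>-1$, formula (1.3) holds for $\mathbb E\prod_\alpha|\det X^0_\alpha|^{\ell_\alpha}$, with $\mathcal K$ computed from $W'$. If all $\ell_\alpha>0$, there is an event $\mathcal G$ of overwhelming probability such that*
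$$\mathbb E\Big[\mathbf 1_{\mathcal G}\prod_\alpha\det\big((X_\alpha^0)^tX_\alpha^0+\eta_0^2\big)^{\ell_\alpha/2}\Big]=(1+O(N^{-c}))\,\mathbb E\Big[\mathbf 1_{\mathcal G}\prod_\alpha|\det X_\alpha^0|^{\ell_\alpha}\Big].\tag{3.3}$$

*Proof.* Let $\mathcal G$ be the event that Lemma 3.3(a) holds and that, for each $\alpha$,
$$|\operatorname{Tr}(Y_\alpha^tY_\alpha+q)^{-r}-N\varphi_r(q)|\le N^{1/5}\qquad(r=1,2,\quad q_*/2\le q\le9).$$
Proposition 3.2(a), applied to the traces of $G_\alpha$ and $G_\alpha^2$ on a net of values of $q$, gives $\mathbb P(\mathcal G^c)\le e^{-N^{1/10}}$.

Given $W'$, the expectation factorizes over $\alpha$. Work on $\mathcal G$ and drop the index $\alpha$. Replacing $\lambda$ by $\lambda^\circ$ changes the two traces and the log-determinant by $O(N^{-1+C\delta})$. Since $\varphi_1(q_*)=1/t$ and $\varphi_2\ge\varphi_1^2$, we obtain
$$q_0=q_*+O(N^{-4/5+C\delta}),\qquad\Theta_0=\theta(q_*)+O(N^{-1/2}),\qquad\frac{x_0^2}{D_0}=\frac{N(1+O(N^{-1/2}))}{t^2\varphi_2(q_*)}.$$
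Corollary 2.2 now gives
$$u_0=C(\ell)\Big(\frac N{t^2\varphi_2(q_*)}\Big)^\gamma e^{-\ell Nt\rho^2/2}\det(Y^tY+q_*)^a\,(1+O(N^{-1/10})).\tag{3.4}$$

Off $\mathcal G$ we use Lemma 2.3 at $q=q_*$. By Proposition 3.2(a), $\theta'(q_*)$ is subgaussian on the scale $N^{C\delta}$. Hölder's inequality and the bound on $\mathbb EF^2$ show that $\mathcal G^c$ contributes a relative amount at most $\exp(N^{C\delta}-\frac14N^{1/10})$. The same is true for the product of the right sides of (3.4).

Apply Proposition 3.2(b) to $W'$ with $\eta_\alpha=t\rho_\alpha$, and then Lemma 3.1(i). This gives (1.3).

For (3.3) we check the hypotheses of Lemma 2.4 on $\mathcal G$. We have $x_0\asymp Nt=N^2T$. By Lemma 3.1(ii), $\sum_iq/(\lambda_i^\circ+q)\le CN\sqrt q$ for all $q\ge q_0$. So $x_j\le j+C\sqrt{Ntx_j}$, which gives $x_j\le C(j+Nt)$. ∎

A Gaussian $W$ is itself of the form $W''+\sqrt TZ+\sqrt TZ_1$. Proposition 3.4 thus proves Theorem 1.1 for Gaussian matrices and all $\ell>-1$. For general $W$ we use two auxiliary ensembles.

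**Lemma 3.5.** *There are matrices $W^\flat$ and $W^\sharp$ of the form $W''+\sqrt{2T}Z$, with $W''$ as in (3.1), whose pairs and diagonal entries have the same moments as those of $W$ up to order three. They can be chosen as follows.*

*(a) The rescaled fourth moments of $W^\flat$ and $W$ differ by $O(t)$.*

*(b) For a given even $n\ge4$, $\mathbb E\det(A+W)^n\le\mathbb E\det(A+W^\sharp)^n$ for every $A$.*

*Proof.* We treat a rescaled pair $\xi=(x,y)$. Diagonal entries are the one-dimensional case.

Any bounded list of moments of orders up to three, with covariance bounded below, is realized by a law of bounded support. To see this, subtract the mean. Expand the third moment tensor in the cubes of four fixed vectors. Along these vectors place independent centered two-point variables, with small variance and the required third moments. Then add an independent bounded symmetric vector carrying the remaining covariance. We call such a law a *filler*.

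(a) For the rescaled pair of $W''$, take $\xi\mathbf 1_{|\xi|\le N^\delta}$ with probability $1-4t/c_0$, and a filler otherwise. Choose the filler so that the mixture is centered, has covariance $\operatorname{Cov}\xi-2tI$, and has the third moments of $\xi$. The filler then has covariance at least $c_0/2-o(1)$, so it exists. The fourth moments move by $O(t)$.

(b) Given the other entries, the determinant has the form $P=z_0+z_1x+z_2y+z_3xy$. It suffices to show $\mathbb EP^n\le\mathbb E^\sharp P^n$ for all real $z_i$, and then to replace the pairs one at a time. By homogeneity and continuity, take $z_0=1$.

Let $R$ be $P^n$ minus its terms of degree at most three in $(x,y)$. Put
$$z=|z_1|+|z_2|,\qquad w_1=z^4+z^n,\qquad w_2=z_3^2+z_3^n.$$
The coefficients of $R$ are sums of monomials of size $z^i|z_3|^j$ with $i+2j\ge4$ and $i+j\le n$. By the weighted AM–GM inequality each is at most $w_1+w_2$. If $i>0$, it is also at most $\epsilon w_2+C_\epsilon w_1$ for any $\epsilon>0$.

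For the rescaled pair of $W''$, take the following mixture:

* a uniform point of $\{(\pm r_1,\pm r_1)\}$, with probability $c_0/8r_1^2$;
* a uniform point of $\{(\pm r_2,0),(0,\pm r_2)\}$, with probability $c_0/8r_2^2$;
* otherwise, a filler that gives the same first three moments as in (a).

The support of the filler is bounded independently of the large constants $r_1,r_2$.

Under the first law the mean of $R$ is at least $(r_1^4-1)w_2-C(r_1)w_1$. Under the second it is at least $cr_2^4w_1$. Adding the Gaussian part changes the mean of $R$ by $o(1)(w_1+w_2)$. Hence
$$\mathbb E^\sharp P^n-\mathbb EP^n=\mathbb E^\sharp R-\mathbb ER\ge(cr_1^2-C)w_2+(cr_2^2-C'(r_1))w_1.$$
This is nonnegative if we choose first $r_1$ and then $r_2$ large. ∎

Pass from $W^\flat$ to $W$ by replacing one pair or diagonal entry at a time. Call the intermediate matrices, including both endpoints, *hybrids*. For a hybrid $\tilde W$, the function $\Gamma$ refers to the family $(A_\alpha+\tilde W)$.

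**Lemma 3.6.** *Let $\eta\in[\eta_0,1]$. Suppose that $\Gamma(\eta)\le N^{4\varepsilon}$ with overwhelming probability, uniformly over hybrids. Let $0\le\Phi\le\Psi\le N^C$ be smooth functions of the matrix. Suppose that their derivatives of orders $1\le r\le5$ are $O(N^{10\varepsilon r}\Psi)$ wherever $\Gamma(\eta)\le N^{5\varepsilon}$. Then for every hybrid,*
$$\mathbb E\Phi(\tilde W)=\mathbb E\Phi(W^\flat)+O\big(N^{-\delta/2}\mathbb E\Psi(W^\flat)+N^{-\infty}\big).$$

*Proof.* Consider one replacement, and let $W^\circ$ be the hybrid with that pair set to zero. By the resolvent expansion, $W^\circ$ has $\Gamma(\eta)\le2N^{4\varepsilon}$ with overwhelming probability. This event is independent of the pair.

On this event, inserting a pair of size at most $N^{-1/2+\varepsilon}$ keeps $\Gamma(\eta)\le N^{5\varepsilon}$ and changes $\Psi$ by a factor of at most two. Larger pairs have probability $O(N^{-\infty})$.

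Expand $\Phi$ around $W^\circ$ to fourth order. By Lemma 3.5(a), the replacement changes $\mathbb E\Phi$ by at most
$$CN^{-2}\big(tN^{40\varepsilon}+N^{-1/2+50\varepsilon}\big)\mathbb E\Psi(\tilde W)+O(N^{-\infty}).$$
Taking $\Phi=\Psi$ and iterating gives $\mathbb E\Psi(\tilde W)\le2\mathbb E\Psi(W^\flat)+O(N^{-\infty})$ for all hybrids. Summing over the replacements finishes the proof. ∎

*Proof of Theorems 1.1 and 1.2.* The bounds on the $\mathcal D$'s are in Lemma 3.1. Each cubic term in (1.2) contains an entry of $M_{[ij]}$ or $M_{[ji]}$, because $\hat W_e$ exchanges $i$ and $j$. Since $\sum_{ij}\|M_{[ij]}\|\le CN^{3/2}$, we get $\mathcal K=O(1)$. The values of $\mathcal K$ for $W$ and $W^\flat$ differ by $O(t)$.

We first show that $\Gamma(N^{-l\varepsilon})\le N^\varepsilon$ with overwhelming probability, for all hybrids and all integers $0\le l<1/\varepsilon$. This is trivial for $l=0$. Given the claim for $l-1$, (3.2) gives $\Gamma(N^{-l\varepsilon})\le N^{2\varepsilon}$. Apply Lemma 3.6 to
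$$\Phi=\Psi=\big(1+|G_\alpha(N^{-l\varepsilon})_{ab}|^2\big)^n.$$
By Lemma 3.3(b) with $\vartheta=1$, we get $\mathbb E\Psi\le C(\log N)^{2n}$ for all hybrids. As $n$ is arbitrary, Markov's inequality gives the claim for $l$. One more use of (3.2) gives $\Gamma(\eta_0)\le N^{3\varepsilon}$.

For a family $(X_\alpha)$ define
$$y_0=\prod_\alpha\big(e^{-\mathcal F_\alpha}|\det X_\alpha|\big)^{\ell_\alpha},\qquad y_1=\prod_\alpha\big(e^{-2\mathcal F_\alpha}\det(X_\alpha^tX_\alpha+\eta_0^2)\big)^{\ell_\alpha/2},$$
$$\zeta=\sum_\alpha\operatorname{Tr}\eta_0^2(X_\alpha^tX_\alpha+\eta_0^2)^{-1}.$$
Then $1-y_0/y_1\asymp\zeta/(1+\zeta)$.

Let $I=\mathbb Ey_0(X^0)$, where $X^0$ is built from the matrix $W''$ of Lemma 3.5(a). By Proposition 3.4, $I$ is given by the asserted formula without the factors $e^{\ell_\alpha\mathcal F_\alpha}$. In particular $I\ge N^{-C}$. We must show that $\mathbb Ey_0=I(1+O(N^{-c}))$ for the family $(A_\alpha+W)$.

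By Hölder's inequality, Lemma 3.5(b) and Proposition 3.4 with $p=1$, we have $\mathbb Ey_0^2\le N^C$ for both families. Put $f(y)=y/(1+N^{-K}y)$, with $K$ a large constant. Then $\mathbb Ey_0=\mathbb Ef(y_0)+O(I/N)$ for both.

Let $\Psi=f(y_1)$ and $\Phi=\Psi\zeta/(1+\zeta)$. Since $f(y)$ is increasing and $f(y)/y$ is decreasing,
$$\Psi-C\Phi\le f(y_0)\le\Psi .$$
It therefore suffices to prove, for the family $(A_\alpha+W)$, that
$$\mathbb E\Psi=I(1+O(N^{-c})),\qquad\mathbb E\Phi=O(N^{-c}I).\tag{3.5}$$

For $X^0$, (3.5) follows from (3.3), because $\Psi-f(y_0)\le y_1-y_0$, $\Phi\le C(y_1-y_0)$ and $\Psi\le N^K$.

Next we pass from $X^0$ to $X^1$. Gaussian interpolation gives
$$\partial_\vartheta\mathbb E\Phi(X^\vartheta)=T\sum_{\alpha<\beta}\mathbb E\,\nabla_{X_\alpha}\!\cdot\nabla_{X_\beta}\Phi,$$
and likewise for $\Psi$. All derivatives of $\Phi$ and $\Psi$ in the variables $\log y_1$ and $\zeta$ are $O(\Psi)$. The $X_\alpha$-gradients of $\log y_1$ and $\zeta$ are blocks of odd functions of $\hat X_\alpha$, of modulus at most
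$$C|G_\alpha(\eta_0)|\le CN^{2\varepsilon}|G_\alpha(\eta_1)|.$$
By Lemma 3.3(b), both $\vartheta$-derivatives are $O(tN^{5\varepsilon}\mathbb E\Psi(X^\vartheta)+N^{-\infty})$. Gronwall's inequality gives (3.5) for $X^1=(A_\alpha+W^\flat)$.

Finally, the $r$th derivatives of $\log y_1$ and $\zeta$ in the matrix entries are $O(\Gamma(\eta_0)^r)$. For $\zeta$ this uses $\eta_0|(G^2)_{ab}|\le\Gamma$. Lemma 3.6 with $\eta=\eta_0$ carries (3.5) from $W^\flat$ to $W$. ∎

## 4. The Dyson Equation and the Proof of Lemma 3.1

Let $V$ be a centered Gaussian $2N\times2N$ matrix with independent blocks $V_{[ij]}=\begin{pmatrix}0&x\\y&0\end{pmatrix}$, where $\mathbb Ex^2=s_{ij}$, $\mathbb Exy=\tau_{ij}$ and $\mathbb Ey^2=s_{ji}$. Then $V^t$ has the law of $V$, and
$$S[R]=\mathbb EVRV^t,\qquad\hat W\text{ has the covariance of }(V+V^t)/\sqrt2.\tag{4.1}$$
Moreover $S[R]=\mathbb EHRH$, where $H$ is the Hermitian part of $V+iV'$ and $V'$ is an independent copy of $V$.

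So $S$ is the covariance of a matrix-valued semicircular element $\mathfrak s=\begin{pmatrix}0&\mathfrak c\\\mathfrak c^*&0\end{pmatrix}$ over a tracial algebra, with $\|\mathfrak s\|\le C$. We use the following standard facts [13, 15]. If $\operatorname{Im}K\le-\eta<0$, the equation $M^{-1}=K-S[M]$ has exactly one solution with $\operatorname{Im}M>0$, namely
$$M(K)=(\mathrm{id}\otimes\mathrm{tr})(K+\mathfrak s)^{-1}.$$
By the resolvent identity, $\|M(K)\|\le1/\eta$, and $K\mapsto M(K)$ is $\eta^{-2}$-Lipschitz in the Frobenius norm on this set. The same holds for $\mathrm{id}_2\otimes S$ acting on $4N\times4N$ matrices.

By uniqueness, the solution of (1.1) satisfies $M^t=M$ and $\bar M=-JMJ$. By traciality $\langle JM\rangle=0$. The measure $\nu_t$ is the law of $(A+\mathfrak c_t)^*(A+\mathfrak c_t)$, where $\mathfrak c_t$ belongs to $S_t$.

Consider the triangular matrix
$$\mathbf K=\begin{pmatrix}K&\epsilon R\\0&K'\end{pmatrix}\tag{4.2}$$
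with $\epsilon$ small. Put $g=(K+\mathfrak s)^{-1}$ and $g'=(K'+\mathfrak s)^{-1}$. The upper right block of the Dyson equation for $\mathbf K$ says that
$$L_{M,M'}[(\mathrm{id}\otimes\mathrm{tr})(gRg')]=MRM'.$$
So $L_{M,M'}$ is invertible, and $\mathcal B[R]=(\mathrm{id}\otimes\mathrm{tr})(gRg')$.

The same $M$ solves the equation with $\theta S$ and $K-(1-\theta)S[M]$, for each $\theta\in[0,1]$. Let $L^\theta$ and $\mathcal B^\theta$ be the corresponding operators. Then
$$\partial_\theta\log\det L^\theta=-\operatorname{Tr}(\mathcal B^\theta S)=O(1/\eta\eta').\tag{4.3}$$
Indeed, $S$ sees only the $4N$ entries of the blocks $R_{[ii]}$, and it maps each matrix unit to a matrix of norm $O(1/N)$. When $M=M'$, the same holds on $\mathrm{Sym}$ and on $\mathrm{Skew}$. For solutions of (1.1) these determinants are real, as $\bar M=-JMJ$. Hence they are positive, with logarithm $O(1/\eta\eta')$.

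*Proof of Lemma 3.1.* Put $t_0=c_0/2$, and let $0\le t<t'\le t_0$. Since $S^{\rm Gin}[M_t(\eta)]=i\rho_t(\eta)I$,
$$M_t(\eta)=M_{t'}(\omega),\qquad\omega=\eta+(t'-t)\rho_t(\eta),\qquad1=\frac\eta\omega+(t'-t)\varphi_1(\omega^2),\tag{4.4}$$
where $\varphi_1$ refers to $\nu_{t'}$.

Take $t=0$. The last equation shows that $\omega$ increases with $\eta$, so $\rho$ exists and $\omega\downarrow t'\rho$. In the bulk this gives $M=M_{t'}(t'\rho)$ and $t'\varphi_1(t'^2\rho^2)=1$. As $\varphi_1(q)\le1/q$, we get $t'\rho^2\le1$. The formula for $\mathcal F$ follows from $\operatorname{Tr}MS^{\rm Gin}[M]=-2N\rho^2$.

For (ii), take $t'=t_0$ and $\omega_0=t_0\rho$. Then
$$\varphi_1(\omega_0^2/4)\ge\varphi_1(\omega_0^2)+\tfrac34\omega_0^2\varphi_1(\omega_0^2)^2=1/t_0+\tfrac34\rho^2.$$
For small $t$, (4.4) therefore forces $\omega>\omega_0/2$. Also $\omega\le\eta+\sqrt{t_0}$. Since $\nu_{t_0}$ has bounded support, (ii) follows.

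Let $L_t$ and $\mathcal B_t$ be formed with $S_t$, keeping $M,M'$ fixed. Then
$$L_t=L_{t'}\big(1-(t'-t)\mathcal B_{t'}S^{\rm Gin}\big).\tag{4.5}$$
The map $S^{\rm Gin}$ is the orthogonal projection $\Pi$ onto $\operatorname{span}(I,J)$, followed by an isometry of that plane. It vanishes on $\mathrm{Skew}$, so $\mathcal D_-=\mathcal D_-^{t'}$.

Now take $t=0$ and $M'=M=M(\eta)$. The resolvent $g$ at $i\omega$ satisfies $JgJ=-g^*$ and $\langle Jg^2\rangle=0$. Hence
$$S^{\rm Gin}\mathcal B_{t'}[I]=(\varphi_1-2\omega^2\varphi_2)I,\qquad S^{\rm Gin}\mathcal B_{t'}[J]=\varphi_1J,$$
with $\varphi_r=\varphi_r(\omega^2)$. By (4.4), the second factor in (4.5) has determinant
$$\frac\eta\omega\Big(\frac\eta\omega+2t'\omega^2\varphi_2\Big)$$
on $\mathrm{Sym}$. Dividing by $2\rho\eta$ and letting $\eta\downarrow0$ gives $\mathcal D_+=t'^2\varphi_2\mathcal D_+^{t'}$. Taking $t'=t_0$ and using (4.3) shows that $\mathcal D_\pm\asymp1$.

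It remains to treat $\alpha\ne\beta$. Take $t'=t_0$, and let $g,g'$ be the resolvents for $A_\alpha,A_\beta$ at $i\omega,i\omega'$, where $\omega,\omega'\asymp1$. Write $\|\cdot\|_2$ for the normalized $L^2$ norm. We claim that
$$\|\Pi\mathcal B_{t_0}\Pi\|\le(1-c)\|g\|_2\|g'\|_2.\tag{4.6}$$

Let $B=\operatorname{diag}(b_1I,b_2I)$ and $B'=\operatorname{diag}(b_1'I,b_2'I)$ have unit norm. Then $\|g^*B'\|_2=\|g\|_2$ and $\|Bg'\|_2=\|g'\|_2$. Suppose that $|\langle B'^*gBg'\rangle|\ge(1-\epsilon^2)\|g\|_2\|g'\|_2$. Then $\|g^*B'-\kappa Bg'\|_2\le C\epsilon$ for some scalar $\kappa$.

Multiply by $(g^*)^{-1}$ on the left and by $g'^{-1}$ on the right. The upper right block gives
$$\|b_1'(A_\beta+\mathfrak c_{t_0})-\kappa b_2(A_\alpha+\mathfrak c_{t_0})\|_2\le C\epsilon.$$
The element $\mathfrak c_{t_0}$ is orthogonal to constant matrices and has norm at least $c$. So $|b_1'-\kappa b_2|\le C\epsilon$, and then $|b_1'|\,\|A_\alpha-A_\beta\|_2\le C\epsilon$. Thus $|b_1'|\le C\epsilon$. The lower left block gives $|b_2'|\le C\epsilon$ in the same way. This is impossible for small $\epsilon$, which proves (4.6).

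By (4.4), $(t_0-t)\|g\|_2^2\le1$, and similarly for $g'$. So the $2\times2$ matrix $(t_0-t)\Pi\mathcal B_{t_0}S^{\rm Gin}$ has norm at most $1-c$. Then (4.5) gives $\|\Pi\mathcal B_t\Pi\|\le C$, which is (iii). With $t=0$ it also gives $\mathcal D_{\alpha\beta}\asymp1$. Finally, (4.5) for the pair $(0,t)$ and (iii) give $\mathcal D_{\alpha\beta}=\mathcal D^t_{\alpha\beta}(1+O(t))$. ∎

## 5. Regularized Determinants and the Proof of Proposition 3.2

For $\theta\in[0,1]$ put
$$K_\alpha=M_\alpha^{-1}+\theta S[M_\alpha],\qquad G_\alpha=(K_\alpha+\sqrt\theta\hat W)^{-1},\qquad F_\theta=\prod_\alpha|\det G_\alpha|^{-a_\alpha},$$
where $a_\alpha=\ell_\alpha/2$. Then $F_0$ is deterministic and $F_1=F$. We have $\operatorname{Im}K_\alpha\le-\eta_\alpha$, and $M_\alpha$ solves the Dyson equation for $(K_\alpha,\theta S)$. Each $G_\alpha$ is symmetric with $\bar G_\alpha=-JG_\alpha J$, so its determinant is real.

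Let $\mathbb P_\theta$ and $\mathbb E_\theta$ denote the law of $W$ tilted by $F_\theta$. All resolvents in this section have norm $O(N^\delta)$.

**Lemma 5.1.** *Let $\mathbf K$ be a $4N\times4N$ matrix with $\operatorname{Im}\mathbf K\le-cN^{-\delta}$. Put $\mathbf G=(\mathbf K+\sqrt\theta I_2\otimes\hat W)^{-1}$, and let $\mathbf M$ solve the Dyson equation for $(\mathbf K,\theta\,\mathrm{id}_2\otimes S)$. Then*
$$\|\mathbb E_\theta\mathbf G-\mathbf M\|_F\le N^{-1/2+C\delta}.$$
*For $\|R\|_F\le1$ and $u\ge1$,*
$$\mathbb P_\theta\big(|\operatorname{Tr}R(\mathbf G-\mathbf M)|\ge uN^{-1/2+C\delta}\big)\le e^{-u^2}.$$
*Also $\mathbb EF_\theta^2\le e^{N^{C\delta}}(\mathbb EF_\theta)^2$.*

*Proof.* We omit the factors $I_2$ and $\mathrm{id}_2$ from the notation.

We start with concentration. Resampling the bounded part of a pair $\{i,j\}$ adds a matrix $E$ with $\|E\|\le CN^{\delta-1/2}$, supported on the blocks $[ij]$ and $[ji]$. This changes $\log F_\theta$ by $\sum_\alpha a_\alpha\operatorname{Tr}G_\alpha E+O(N^{-1+C\delta})$. The squares of these changes sum to at most $N^{C\delta}$.

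The same resampling changes $\operatorname{Tr}R\mathbf G$ by $-\operatorname{Tr}QE(1+\mathbf GE)^{-1}$, where $Q=\mathbf GR\mathbf G$. The term linear in $E$ involves only $Q_{[ij]}$ and $Q_{[ji]}$. The rest is $O(N^{-1+C\delta})$ times the entries of $Q$ on the sites $i,j$. So these squares sum to at most $N^{-1+C\delta}\|Q\|_F^2\le N^{-1+C\delta}$.

The squared gradients in the rescaled entries obey the same two bounds. We now use the exponential Efron–Stein inequality [4]: if the squared changes of $f$ under resampling always sum to at most $v$, then $\mathbb Ee^{\lambda(f-\mathbb Ef)}\le e^{\lambda^2v}$. Apply Gaussian concentration given the bounded parts, and then this inequality to the conditional mean.

It follows that $\log F_\theta$ is subgaussian on the scale $N^{C\delta}$, and $\operatorname{Tr}R\mathbf G$ on the scale $N^{-1/2+C\delta}$. The first fact gives the bound on $\mathbb EF_\theta^2$. By Cauchy–Schwarz, the second persists under $\mathbb P_\theta$ with a larger $C$.

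It remains to identify the mean. Start from $I=\mathbf K\mathbf G+\sqrt\theta\hat W\mathbf G$. Apply the cumulant expansion [24] through order four to $\mathbb E[F_\theta\hat W\mathbf G]$, one pair at a time.

Each derivative in a rescaled pair $\xi$ costs a factor $N^{-1/2+C\delta}$. Varying $\xi$ changes $F_\theta$ by a factor at most $\exp(CN^{\delta-1/2}|\xi|)$. So each remainder has Frobenius norm at most $N^{-5/2+C\delta}\mathbb EF_\theta$. We obtain
$$\mathbb E_\theta\big[(\mathbf K-\theta S[\mathbf G]+\mathcal M)\mathbf G\big]=I+O_F(N^{-1/2+C\delta}),$$
where $O_F$ refers to the Frobenius norm and $\mathcal M$ consists of the following terms.

* The second-order terms $-\theta\,\mathbb E_V[V\mathbf GV]$ and $\theta\sum_\alpha a_\alpha\mathbb E'[\hat W'\operatorname{Tr}\hat W'G_\alpha]$, where $W'$ here is an independent copy of $W$. Their Frobenius norms are at most $C/N$ times those of the resolvents.
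* The third-order terms. These contribute $O(N^{-3/2+C\delta})$ to each off-diagonal block. Since $\hat W_e$ exchanges $i$ and $j$, a cubic contribution of the pair $\{i,j\}$ to the block $[ii]$ contains an $[ij]$ or $[ji]$ entry of a resolvent. The sum over $j$ is therefore $O(N^{-1+C\delta})$.
* The fourth-order terms. These contribute $O(N^{-2+C\delta})$ to each off-diagonal block and $O(N^{-1+C\delta})$ to each diagonal block.

Thus $\|\mathcal M\|_F\le N^{-1/2+C\delta}$.

Each entry of $S[\mathbf G]$ is $\operatorname{Tr}R\mathbf G$ for some $R$ with $\|R\|_F\le CN^{-1/2}$. Concentration therefore gives $\mathbb E_\theta\|S[\mathbf G-\mathbb E_\theta\mathbf G]\|\le N^{-1+C\delta}$. Since $\|\mathbf G\|_F\le CN^{1/2+\delta}$, we conclude that
$$(\mathbf K-\theta S[\mathbb E_\theta\mathbf G])\,\mathbb E_\theta\mathbf G=I+\mathcal R,\qquad\|\mathcal R\|_F\le N^{-1/2+C\delta}.$$

We finish as in [13]. The matrix $\mathbf M'=(\mathbf K-\theta S[\mathbb E_\theta\mathbf G])^{-1}$ has positive imaginary part and norm $O(N^\delta)$. It satisfies $\mathbb E_\theta\mathbf G=\mathbf M'+\mathbf M'\mathcal R$. So $\mathbf M'$ solves the Dyson equation with $\mathbf K-\theta S[\mathbf M'\mathcal R]$ in place of $\mathbf K$. Uniqueness and the Lipschitz bound of Section 4 give $\|\mathbf M'-\mathbf M\|_F\le N^{-1/2+C\delta}$. ∎

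*Proof of Proposition 3.2.* Apply Lemma 5.1 to (4.2), with $K=K_\alpha$, $K'=K_\beta$, $R'$ in the corner, and $\epsilon\asymp N^{-\delta}$. The diagonal blocks compare $G_\alpha$ with $M_\alpha$. The upper right block compares $G_\alpha R'G_\beta$ with $\mathcal B^\theta[R']$. For $\theta=1$ and no tilt, this proves (a).

For (b), let $\psi(\theta)=\log\mathbb EF_\theta$. Then $\psi(0)=-\sum_\alpha a_\alpha\log|\det M_\alpha|$. The cumulant expansion gives
$$\psi'=\mathbb E_\theta\Big[\sum_\alpha a_\alpha\operatorname{Tr}S[M_\alpha]G_\alpha+\mathcal C_2+\tfrac32\theta^{1/2}\mathcal C_3+2\theta\,\mathcal C_4\Big]+O(N^{-1/2+C\delta}).$$
Here $\mathcal C_r$ is the Taylor term of degree $r$ of $E\mapsto\prod_\alpha\det(1+G_\alpha\hat E)^{a_\alpha}$, contracted with the $r$th cumulants of $W$.

We first treat $\mathcal C_2$. Let $\mathcal P_{\alpha\beta}[R]=G_\alpha S[R]G_\beta$. The trace of the map $R\mapsto PRQ$ is $\operatorname{Tr}P\operatorname{Tr}Q$, and the trace of $R\mapsto PR^tQ$ is $\operatorname{Tr}PQ^t$. By (4.1),
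$$\mathbb E_V[\operatorname{Tr}VG_\alpha\operatorname{Tr}VG_\beta]=\operatorname{Tr}\mathcal P_{\alpha\beta},\qquad\mathbb E_V\operatorname{Tr}(VG_\alpha)^2=\operatorname{Tr}_{\rm Sym}\mathcal P_{\alpha\alpha}-\operatorname{Tr}_{\rm Skew}\mathcal P_{\alpha\alpha}.$$
It follows that
$$\mathcal C_2=\sum_\alpha\Big[(a_\alpha^2-\tfrac{a_\alpha}2)\operatorname{Tr}_{\rm Sym}\mathcal P_{\alpha\alpha}+(a_\alpha^2+\tfrac{a_\alpha}2)\operatorname{Tr}_{\rm Skew}\mathcal P_{\alpha\alpha}-\tfrac{a_\alpha}2\operatorname{Tr}G_\alpha S[G_\alpha]\Big]+2\sum_{\alpha<\beta}a_\alpha a_\beta\operatorname{Tr}\mathcal P_{\alpha\beta}.$$

Each trace of $\mathcal P_{\alpha\beta}$ is a sum of $O(N)$ entries of matrices $G_\alpha R'G_\beta$ with $\|R'\|\le C/N$. By Lemma 5.1, its $\mathbb E_\theta$-mean is the corresponding trace of $\mathcal B^\theta S$, up to $O(N^{-1/2+C\delta})$. By (4.3), these terms integrate to the logarithms of the determinants in (b).

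Next, drop the index $\alpha$ and put $\Delta=G-M$. Then
$$\operatorname{Tr}S[M]G-\tfrac12\operatorname{Tr}GS[G]=\tfrac12\operatorname{Tr}MS[M]-\tfrac12\operatorname{Tr}\Delta S[\Delta].$$
In every $L^n(\mathbb P_\theta)$, the entries of $\Delta$ are $O(N^{-1/2+C\delta})$ and those of $S[\Delta]$ are $O(N^{-1+C\delta})$. As $S[\Delta]$ is block diagonal, the last trace is $O(N^{-1/2+C\delta})$. Together with $\psi(0)$, these terms give $\sum_\alpha\ell_\alpha\mathcal F_\alpha$.

In $\mathcal C_4$ we may replace each $G_\alpha$ by $M_\alpha$, at a cost $O(N^{-1/2+C\delta})$. The same is true for $\mathbb E_\theta\mathcal C_3$, as we now check. The diagonal entries of $W$ contribute only $O(N^{-1/2+C\delta})$. For a pair $\{i,j\}$, each monomial is $O(N^{-3/2})$ times three resolvent entries, one of which lies in the block $[ij]$ or $[ji]$. Expand in $\Delta$.

* Terms at least quadratic in $\Delta$ sum to $O(N^{-1/2+C\delta})$.
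* Terms linear in the off-diagonal entry are controlled by $\sum_{ij}\|\mathbb E_\theta\Delta_{[ij]}\|\le CN\|\mathbb E_\theta\Delta\|_F$.
* The other linear terms are controlled by $\sum_{ij}\|M_{[ij]}\|\le N^{3/2+C\delta}$ and the entrywise bound on $\Delta$.

In each case the error is $O(N^{-1/2+C\delta})$.

After this replacement $\mathcal C_3$ and $\mathcal C_4$ do not depend on $\theta$, and their coefficients integrate to one. They are the cubic and quartic terms of $\exp(\frac{h_1}2-\frac{h_2}4+\frac{h_3}6-\frac{h_4}8)$, contracted with cumulants. The term $h_1^3$ and the quartic terms containing $h_1$ sum to $O(N^{-1/2+C\delta})$, because $h_1$ involves only $M_{[ij]}$ and $M_{[ji]}$. The remaining terms are those of (1.2). ∎

## 6. Characteristics and the Proof of Lemma 3.3

For a resolvent $G=(H-i\eta)^{-1}$ of a matrix $H=\hat X$, write $g_a=\operatorname{Im}G_{aa}$ and $m=\operatorname{Im}\langle G\rangle$. We have $G_{aa}=ig_a$, $\langle JG\rangle=0$ and $G^*=-JGJ$. In particular $\operatorname{Im}G=(G+JGJ)/2i$, and $|G|$ commutes with $J$.

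Consider the matrices $A_\alpha+W''$. By Proposition 3.2(a), Lemma 3.1(ii)–(iii) and a net argument, the following holds outside an event of probability $e^{-N^{1/6}}$. For all $\eta,\eta'\in[c_1t,3]$,
$$c\le m(\eta)\le C,\qquad\max_ag_a(\eta)\le C,\qquad\langle\operatorname{Im}G_\alpha(\eta)\operatorname{Im}G_\beta(\eta')\rangle\le C\quad(\alpha\ne\beta).\tag{6.1}$$
Here $c$ does not depend on $c_1$, and we fix $c_1<c$. We condition on such a $W''$.

Put $H_r=\hat A_\alpha+\hat W''+N^{-1/2}\hat B_r$, where $B_r$ is a matrix Brownian motion depending on $\alpha$. These motions coincide up to time $t$, and their increments have correlation $\vartheta$ afterwards. Times $t$ and $2t$ then give $Y_\alpha$ and $X_\alpha^\vartheta$.

*One resolvent.* Fix a final time $r_*\in\{t,2t\}$ and a final scale $\eta_f\in[\eta_1,1]$. By (6.1) there is $\omega\in[c_1t,3]$ with $\omega-r_*m(\omega)=\eta_f$. Put $m_0=m(\omega)$ and $\eta_r=\omega-rm_0$; the subscript now denotes time. For $G=(H_r-i\eta_r)^{-1}$, Itô's formula gives
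$$dG=-N^{-1/2}G\,d\hat B\,G+\big[i(m_r-m_0)G^2+N^{-1}G(\operatorname{Re}G)G\big]dr.\tag{6.2}$$

Stop when $|m_r-m_0|$ reaches $m_0/\log N$, and let $\Lambda=(N\eta_f)^{1/4}$. The martingale part of $m_r$ has quadratic variation at most $C(N\eta_r)^{-2}$. Decomposing dyadically in $\eta_r$, we see that it stays below $\Lambda/N\eta_r$, outside an event of probability $C\log N\,e^{-c\Lambda^2}$.

The last term of (6.2) contributes $O(1/N\eta_r)$ to $m_r$. The linear term has coefficient at most
$$|\langle G^2\rangle|\le m_r/\eta_r\le(1+1/\log N)m_0/\eta_r,$$
so its propagator from time $u$ to time $r$ is at most $C\eta_u/\eta_r$. Gronwall's inequality gives
$$|m_r-m_0|\le\frac{C\Lambda\log N}{N\eta_r}.\tag{6.3}$$
Thus the stopping time is not reached.

By the Ward identity and (6.3), $\log g_a$ has drift $O(\Lambda\log N/N\eta_r^2)$ and quadratic variation rate $O(1/N\eta_r^2)$. Both integrate to $o(1)$. Hence $g_a$ at most doubles, outside an event of probability $e^{-cN\eta_f}$.

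To prove (a), take $r_*=t$ and $\eta=N^{-2/3}$, and apply this at the final scales $\eta$ and $K\eta$. We get $m(\eta)\ge c$ and $m(K\eta)\le C$ for $Y_\alpha$. Singular values above $K\eta$ contribute at most $2m(K\eta)/K$ to $m(\eta)$. So for a large constant $K$, at least $cN^{1/3}$ singular values lie below $K\eta$. Since $k^2K^2\eta^2\le T$, part (a) follows.

For (b), take $r_*=2t$ and the final scales $2^l\eta_1\le1$. Monotonicity of $\eta g_a$ and $g_a/\eta$ gives $g_a(\eta)\le C$ for all $\eta\in[\eta_1,1]$. Integrating $|\partial_\eta G_{ab}|\le(g_ag_b)^{1/2}/\eta$ gives $\Gamma(\eta)\le C\log N$.

*Two resolvents.* Let $G_\alpha^l$ be the resolvent along the characteristic ending at $2^l\eta_1$. At time $r$ its scale is comparable to $2^l\eta_1+2t-r$. Comparing functions of $H_r$ pointwise therefore gives
$$|G_\alpha^l|\le C\Big(1+\sum_{l'}\operatorname{Im}G_\alpha^{l'}\Big).$$
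Fix $\alpha\ne\beta$. Stop when (6.3) fails on one of these characteristics, or when $\max_{l,l'}\langle\operatorname{Im}G_\alpha^l\operatorname{Im}G_\beta^{l'}\rangle$ exceeds its initial value by one. Until then,
$$\mathcal Q:=\langle|G||G'|\rangle\le C\log^2N$$
for every choice $G=G_\alpha^l$, $G'=G_\beta^{l'}$. Let $\eta,\eta'$ be the current scales of $G,G'$.

The quantity $\langle\operatorname{Im}G\operatorname{Im}G'\rangle$ is a fixed combination of the traces $\langle GBG'B'\rangle$ with $B,B'\in\{I,J\}$. If $P$ and $P'$ are functions of the two Hermitian matrices with $|P|\le|G|$ and $|P'|\le|G'|$, then Cauchy–Schwarz gives $|\langle PBP'B'\rangle|\le\mathcal Q$. Itô's formula for $\langle GBG'B'\rangle$ has three kinds of terms.

* The drifts in (6.2) contribute at most $C\mathcal Q\Lambda\log N\,(\eta^{-2}+\eta'^{-2})/N$, with the value of $\Lambda$ belonging to each characteristic.
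* The cross variation contributes at most $C\mathcal Q^2$ through $S^{\rm Gin}$. Its remaining part is at most $CN^{-1}\langle|G|^2|G'|^2\rangle\le C\mathcal Q/N\eta\eta'$.
* The martingale has quadratic variation rate at most $C\mathcal Q^2(\eta^{-2}+\eta'^{-2})/N$. To see this, bound the Frobenius norm by the trace norm:
$$\|GBG'B'G\|_F\le\eta^{-1}\big\||G|^{1/2}BG'B'|G|^{1/2}\big\|_1\le2N\mathcal Q/\eta.$$

We have $\int\eta^{-2}dr\le C/\eta_f$ on each characteristic, and the time interval has length $2N^{-\delta}$. So the total drift is $o(1)$, and the total quadratic variation is at most $N^{-\varepsilon/2}$. With overwhelming probability the stopping time is not reached. Taking $l=l'=0$ at time $2t$ completes the proof of Lemma 3.3. ∎

## Appendix A. Proofs of Corollaries 1.3 and 1.4

*Proof of Corollary 1.3.* Take $s_{ij}=1/N$ and $\tau_{ij}=\tau/N$ for all $i,j$, and $A=-\mu I$. Let $\sigma_x,\sigma_z$ be the Pauli matrices. By uniqueness, $M(\eta)$ is block diagonal with all blocks equal to $\mathsf m=iu+b\sigma_x$.

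With $r=u^2+b^2$, equation (1.1) reads
$$r=\frac u{u+\eta}<1,\qquad b=-\frac{\mu r}{1+\tau r}.$$
The function $r/(1+\tau r)^2$ increases on $(0,1]$, so $u^2\ge r(1-\mu^2/(1+\tau)^2)$. Together with $u=\eta r/(1-r)$, this forces $r\to1$ as $\eta\downarrow0$. In the limit $b=-\mu/(1+\tau)$ and $\rho=u=\sqrt{1-b^2}>0$. Hence
$$\mathcal F=\tfrac N2(\tau b^2-u^2)=\tfrac N2\Big(\frac{\mu^2}{1+\tau}-1\Big).$$

The range of $S$ consists of block diagonal matrices with equal blocks, so all determinants can be computed on $2\times2$ matrices. On the basis $I,\sigma_x,\sigma_z,\sigma_z\sigma_x$, the map $S$ has eigenvalues $1,\tau,-1,-\tau$.

The operator $R\mapsto\mathsf mS[R]\mathsf m$ multiplies $\sigma_z$ by $r$ and the antisymmetric matrix $\sigma_z\sigma_x$ by $\tau r$. On $\operatorname{span}(I,\sigma_x)$, the determinant of $L$ tends to $2u^2(1+\tau)$. Since $1-r\sim\eta/u$, we get $\mathcal D_+=1+\tau$ and $\mathcal D_-=1-\tau$.

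For two points, write $b_\alpha=\sin\phi_\alpha$ and $u_\alpha=\cos\phi_\alpha$. The operator $L_{M_\alpha,M_\beta}$ has determinant $(1+\tau)(1+\cos(\phi_\alpha+\phi_\beta))$ on $\operatorname{span}(I,\sigma_x)$. On $\operatorname{span}(\sigma_z,\sigma_z\sigma_x)$ its determinant is $(1+\tau)(1-\cos(\phi_\alpha-\phi_\beta))$. The product is
$$\mathcal D_{\alpha\beta}=(1+\tau)^2(b_\alpha-b_\beta)^2=(\mu_\alpha-\mu_\beta)^2.$$

Finally, $h_1=h_3=0$, and multiplying the blocks gives
$$h_2=-\frac2N\sum_\alpha\ell_\alpha Q_\alpha,\qquad h_4=\frac2{N^2}\sum_\alpha\ell_\alpha(Q_\alpha^2-2x^2y^2).$$
Summing over the $\binom N2$ pairs gives $\mathcal K=\kappa+O(1/N)$. ∎

*Proof of Corollary 1.4.* When all $\tau_{ij}$ vanish, $S$ is zero on $\mathrm{Skew}$, so $\mathcal D_-=1$. For Gaussian entries $\mathcal K=0$. Since $C(1)=\sqrt2$, part (a) follows.

In (b), $M(\eta)=imI$ with $m(m+\eta)=1$. So $\rho=1$ and $\mathcal F=-N/2$. The determinant on $\mathrm{Sym}$ is $\det(I-m^4\Sigma\Sigma^t)$. The eigenvalue $1$ of $\Sigma\Sigma^t$ is simple, and $1-m^4\sim2\eta$. Hence $\mathcal D_+=\det(I+\frac1N\mathbf 1\mathbf 1^t-\Sigma\Sigma^t)$.

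Lastly, $h_1=h_3=0$, $h_2=-2\ell(w_{ij}^2+w_{ji}^2)$ and $h_4=2\ell(w_{ij}^4+w_{ji}^4)$. These give the stated value of $\mathcal K$. ∎
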